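\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\spe}{sp}

\title[Alexander modules and transversal cusps]{Alexander modules of hypersurface singularities with transversal cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first Alexander module of a hypersurface germ is the first homology of its Milnor fiber, together with the monodromy action. We determine which modules occur for irreducible germs whose singularities in codimension one are nodes and ordinary cusps: they are exactly the finitely generated modules over the Eisenstein integers $\Z[t]/(t^2-t+1)$. Each of them is realized by a surface in $\C^3$ with transversal cusps only. In particular, every power of $t^2-t+1$ is the Alexander polynomial of such a surface, and torsion of every order occurs. This solves the local form of the realization problem for Alexander invariants of cuspidal curves.
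\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Let $f\colon(\C^n,0)\to(\C,0)$ be a reduced holomorphic germ, let $V=f^{-1}(0)$, and let $U$ be the complement of $V$ in a Milnor ball. The map $f\colon U\to\C^*$ gives rise to the infinite cyclic cover
\[
U^f=\{(x,w)\in U\times\C\mid f(x)=e^w\},
\]
whose homology groups are modules over $R=\Z[t^{\pm1}]$. We call $A(f)=H_1(U^f;\Z)$ the \emph{Alexander module} of $f$. Since $U^f$ is homotopy equivalent to the Milnor fiber $F$, we have $A(f)=H_1(F;\Z)$, with $t$ acting as the monodromy. The characteristic polynomial of $t$ on $H_1(F;\Q)$ is the \emph{Alexander polynomial} of $f$.

The monodromy is quasi-unipotent, and its generalized eigenspaces decompose the mixed Hodge structure (MHS) of $F$ \cite{NA}. Elduque and Herrad\'on Cueto \cite{EH} proved the corresponding decomposition for the Alexander modules of algebraic varieties, with the MHS of \cite{EGHMW}. This paper concerns the inverse question: given the singularities of $V$ in codimension one, how large can the eigenspaces be, and which integral modules occur?

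Each component of the singular locus of $V$ that has codimension $2$ in $\C^n$ has a \emph{transversal type}, namely the plane curve singularity cut out by a transversal slice at a general point. The group $H^1(F)$ embeds in the direct sum of the cohomologies of the transversal Milnor fibers; see Siersma \cite{Si}, Dimca--Saito \cite{DS}, and Maxim--P\u aunescu--Tib\u ar \cite{MPT} for this statement and its refinements. These results give upper bounds only.

The classical case is that of transversal nodes and ordinary cusps. If $f$ is homogeneous in three variables, this is Zariski's study of cuspidal plane curves \cite{Za}. For an irreducible curve of this kind, the Alexander polynomial is $(t^2-t+1)^s$ for some $s$ \cite{Li}. Curves with $s>0$ are hard to construct, because their cusps must be in special position. Sextics give $s=1,2,3$. Cogolludo-Agust\'in and Libgober \cite{CL} interpreted $2s$ as a Mordell--Weil rank, found a curve with $s=4$, and bounded $s$ linearly in the degree. Kloosterman \cite{Kl} improved that bound. The problem underlying these papers is to decide which $s$ occur, and in particular whether $s$ is bounded.

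Our main result solves this problem for germs, over the integers. We write
\[
\cE=R/(t^2-t+1)
\]
for the ring of Eisenstein integers.

\begin{thm}\label{thm:main}
For an $R$-module $M$, the following are equivalent.
\begin{enumerate}
\item\label{part:alg} $M$ is a finitely generated $\cE$-module.
\item\label{part:any} $M\cong A(f)$ for an irreducible germ $f\colon(\C^n,0)\to(\C,0)$, with $n\geq3$, whose transversal types are nodes or ordinary cusps.
\item\label{part:surf} $M\cong A(f)$ for an irreducible germ $f\colon(\C^3,0)\to(\C,0)$ such that, at every singular point other than the origin, $V$ is isomorphic to the product of an ordinary cusp and a line.
\end{enumerate}
\end{thm}

The implication \eqref{part:any}$\Rightarrow$\eqref{part:alg} is an integral form of the known upper bounds. The new statement is \eqref{part:alg}$\Rightarrow$\eqref{part:surf}. Taking $M=\cE^s$ gives the following.

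\begin{corollary}\label{cor:poly}
For every $s\geq0$, the polynomial $(t^2-t+1)^s$ is the Alexander polynomial of an irreducible surface germ in $\C^3$ with transversal cusps only. Hence $b_1(F)$ is unbounded on this class of germs.
\end{corollary}

Taking $M=H\otimes_\Z\cE$, or a residue field of $\cE$, we obtain a statement about torsion.

\begin{corollary}\label{cor:torsion}
Among the groups $H_1(F;\Z)$ of these germs are $H\oplus H$, for every finitely generated abelian group $H$, and $\Z/\ell$, for every prime $\ell\not\equiv2\pmod 3$.
\end{corollary}

\begin{remk}
The embedding of $H^1(F;\Q)$ in the sum of the transversal cohomologies is a morphism of MHS \cite{DS}. For the germs of Corollary~\ref{cor:poly}, $H^1(F;\Q)$ is therefore pure of weight $1$, and its two eigenspaces are $H^{1,0}$ and $H^{0,1}$. As a Hodge structure it is $H^1(E^s;\Q)$, where $E$ is the elliptic curve with $j$-invariant $0$.
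\end{remk}

\begin{remk}
The construction does not provide homogeneous germs, and we make no claim about projective plane curves. It does show that every finitely generated $\cE$-module is the Alexander module of a curve with only cusps in a Milnor ball, obtained as a small deformation of a plane curve singularity.
\end{remk}

The proof has three steps. We first write down a polynomial $h$ whose Alexander module, tensored with $\cE$, has three distinguished generators and the single relation $e_a+e_b+e_c=0$. Next, we construct one germ which is a pullback of $h$ in $n$ different ways, and whose Alexander module is $A(h)^{\oplus n}$. Any two generators from different summands meet at a sextuple point of a general plane slice. Finally, we deform these points into cusps. At each point we may choose either to impose no relation, or to identify the two generators up to any prescribed unit.

Some of the ingredients are classical. The use of identities $f=P^2-Q^3$ goes back to Zariski \cite{Za}, and curves with several such identities are studied in \cite{CL}. Encoding a system of equations by three-term relations is the method of von Staudt and Mn\"ev \cite{Mn}. For Hurwitz curves, which need not be holomorphic, realization theorems for Alexander modules were proved by Kulikov \cite{Ku}.

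Section~\ref{s:background} reduces the problem to deformations of plane curves and proves \eqref{part:any}$\Rightarrow$\eqref{part:alg}. The local deformations are constructed in Section~\ref{s:torus}. Section~\ref{s:model} introduces $h$ and its direct sums, and Section~\ref{s:proof} completes the proof of Theorem~\ref{thm:main}.

\section{Background}\label{s:background}

\subsection{Alexander modules and notation}

Let $W$ be a connected manifold, and let $f\colon W\to\C^*$ be a map which is onto on fundamental groups. We set $A(W,f)=H_1(W^f;\Z)$. This is the abelianization of the kernel of $f_*\colon\pi_1(W)\to\Z$, and it is functorial for maps over $\C^*$. We use three standard facts.
\begin{itemize}
\item If $\pi_1(W)$ is generated by $k$ elements mapping to $1\in\Z$, then $A(W,f)$ is generated by $k-1$ elements.
\item Dividing $\pi_1(W)$ by the normal closure of a subgroup of $\ker f_*$ divides $A(W,f)$ by the submodule that this subgroup generates.
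\item If $H_1(W;\Z)=\Z$, then $(t-1)A(W,f)=A(W,f)$, by the Milnor exact sequence.
\end{itemize}

For a reduced holomorphic function $f$ vanishing at $z$, let $A_z(f)$ be the Alexander module of its germ at $z$. This module is $0$ at a smooth point, $R/(t-1)$ at a node, and $\cE$ at a cusp. All cusps in this paper are ordinary. There is a natural map from $A_z(f)$ to the Alexander module of the complement of $f^{-1}(0)$ in any connected neighborhood of $z$.

If $f=h\circ\pi$, we get a map $\pi_*\colon A_z(f)\to A_{\pi(z)}(h)$. It is an isomorphism if $\pi$ is a submersion at $z$.

\subsection{Deformations of plane curve germs}

Let $f_0(x,y)$ be a reduced germ with closed Milnor ball $B$. A \emph{deformation} of $f_0$ is a holomorphic function $f(x,y,u)=f_u(x,y)$, where $u$ ranges over a sufficiently small polydisc $S$ centered at $0$. We put
\[
C_u=B\cap f_u^{-1}(0),\qquad A(C_u)=A(B\setminus C_u,f_u).
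\]
The curves $C_u$ are reduced and transversal to $\partial B$. We call $C_u$ \emph{cuspidal} if all of its singular points, if any, are cusps.

For small $\eta>0$, the set $B_\eta=B\cap\{|f_0|\geq\eta\}$ is a deformation retract of $B\setminus C_0$. After shrinking $S$, we have $|f_u-f_0|<\eta$ on $B$. The inclusion $B_\eta\subset B\setminus C_u$ then defines a map
\[
\spe_u\colon A(f_0)\longrightarrow A(C_u).
\]

The next lemma is a form of the local Lefschetz theorem of Hamm and L\^e \cite{HL}. We include a proof, since we need it for slices that are not in general position.

\begin{lemma}\label{lem:lefschetz}
The map $\pi_1(B_\eta)\to\pi_1(B\setminus C_u)$, and hence $\spe_u$, is surjective for all $u\in S$. For $u$ outside a proper analytic subset of $S$, inclusion identifies $\pi_1(B\setminus C_u)$ with the local fundamental group of the complement of $f^{-1}(0)$ at the origin of $\C^2\times S$. For these $u$ we have $A(C_u)=A(f)$.
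\end{lemma}

\begin{proof}
We use the Zariski--van Kampen theorem \cite{vK} in the following form. Take a monic polynomial in $x$ with coefficients holomorphic on a polydisc $S'$, with discriminant $\delta\not\equiv0$, and with all roots in a compact subset of a disc $\Delta$. Then the fundamental group of the complement of its zero set in $\Delta\times S'$ is the quotient of the free group of a general fiber by the braid monodromy action of $\pi_1(S'\setminus\{\delta=0\})$.

Choose coordinates in which $f$ is a unit times a Weierstrass polynomial in $x$, with discriminant $\delta(y,u)$. Since $f_0$ is reduced, $\delta(y,0)\not\equiv0$. Thus $\{\delta=0\}$ is defined by a reduced Weierstrass polynomial in $y$. We work in a polydisc $\Delta_x\times\Delta_y\times S$ adapted to both polynomials.

For every $u$, the group of the slice is generated by loops in one fiber $y=y_0$, where $y_0\neq0$. These loops can be chosen independently of $u$, which proves surjectivity.

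Applying the same theorem to $\{\delta=0\}$, we see that for general $u$ the group $\pi_1(\Delta_y\setminus\{\delta(\cdot,u)=0\})$ surjects onto $\pi_1((\Delta_y\times S)\setminus\{\delta=0\})$. The slice and the total space therefore have the same presentation. This presentation is unchanged on passing to a smaller adapted polydisc. Since adapted polydiscs and Milnor balls can be nested in each other, the statements for balls follow.
\end{proof}

\begin{lemma}\label{lem:variation}
For every $u\in S$, the submodule $(t-1)A(C_u)$ is contained in the sum of the images of the modules $A_z(f_u)$, where $z$ runs over the singular points of $C_u$.
\end{lemma}

\begin{proof}
Let $F_w=B\cap\{f_u=w\}$. The fiber $F_{3\eta}$ is isotopic in $B_\eta$ to the Milnor fiber of $f_0$. By Lemma~\ref{lem:lefschetz}, its first homology surjects onto $A(C_u)$. Moving $w$ along a path of nonzero regular values, we get the same conclusion for $F_w$ with $w\neq0$ arbitrarily small.

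For such $w$, the monodromy of $F_w$ around $0$ can be taken to be the identity outside Milnor balls at the singular points of $C_u$. The difference between a cycle and its image is then a sum of cycles lying in those balls.
\end{proof}

\begin{corollary}\label{cor:upper}
Suppose that $C_u$ has only nodes and cusps, and that $H_1(B\setminus C_u;\Z)=\Z$. Then $A(C_u)$ is a finitely generated $\cE$-module. Both hypotheses hold if $C_u$ is cuspidal.
\end{corollary}

\begin{proof}
We have $A(C_u)=(t-1)A(C_u)$. By Lemma~\ref{lem:variation}, $A(C_u)$ is a quotient of a finite sum of copies of $\cE$ and $R/(t-1)$. It is thus killed by $(t^2-t+1)(t-1)$, and hence by $t^2-t+1$.

The curve $C_u$ is connected, being a limit of the connected fibers $F_w$. If it is cuspidal, it is locally irreducible, so its smooth part is connected. All meridians are then homologous, and $H_1(B\setminus C_u;\Z)=\Z$.
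\end{proof}

Any reduced germ in at least three variables is a deformation of its restriction to a general plane, and that restriction is reduced. The singular points of a general nearby slice are the transversal singularities of the germ. If the germ is irreducible, then $H_1(U;\Z)=\Z$. Hence Lemma~\ref{lem:lefschetz} and Corollary~\ref{cor:upper} prove \eqref{part:any}$\Rightarrow$\eqref{part:alg} in Theorem~\ref{thm:main}. The implication \eqref{part:surf}$\Rightarrow$\eqref{part:any} is trivial.

\subsection{Deforming the singular points independently}

\begin{dfn}\label{dfn:admissible}
Let $f_0$ be a reduced plane curve germ, and let $\psi\colon A(f_0)\to N$ be $R$-linear. A submodule $N'\subseteq N$ is \emph{admissible} for $\psi$ if some deformation of $f_0$ has cuspidal fibers $C_u$, with $u$ arbitrarily close to $0$, such that $\psi(\ker\spe_u)=N'$.
\end{dfn}

\begin{remk}\label{remk:admissible}
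The following statements are immediate.
\begin{enumerate}
\item The image of $\psi$ is admissible. Indeed, the smoothing $f_0-u$ has $A(C_u)=0$ for $u\neq0$.
\item If $f_0$ is a cusp, then $0$ is admissible, by the trivial deformation.
\item If $N'$ is admissible for $\psi$ and $\lambda$ is an $R$-linear map defined on $N$, then $\lambda(N')$ is admissible for $\lambda\circ\psi$.
\end{enumerate}
\end{remk}

Every deformation of $f_0$ can be enlarged to a versal one, by adding a general linear combination of monomials spanning the Tjurina algebra. We need the \emph{openness of versality} \cite[Section II.1]{GLS}: a small representative of a versal deformation is, at every $u\in S$, jointly versal for the singular points of $C_u$. In other words, any deformations of these finitely many singularities are simultaneously induced, up to local isomorphisms, by a map from the product of their bases to $(S,u)$.

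\begin{proposition}\label{prop:gluing}
Consider a versal deformation of $f_0$, a parameter $u\in S$, and an $R$-linear map $\psi\colon A(C_u)\to N$. For each singular point $z$ of $C_u$, let $N_z\subseteq N$ be admissible for the composition $A_z(f_u)\to A(C_u)\to N$. Then there are parameters $u'$, arbitrarily close to $u$, such that $C_{u'}$ is cuspidal and
\[
A(C_{u'})=A(C_u)/K,\qquad \psi(K)=\sum_zN_z,
\]
for some submodule $K$. The first equality is an equality of quotients of $A(f_0)$.
\end{proposition}

\begin{proof}
Choose disjoint Milnor balls $B_z$ for $C_u$. By joint versality, we can choose $u'$ as close to $u$ as we wish so that, in each $B_z$, the curve $C_{u'}$ is one of the cuspidal fibers given by Definition~\ref{dfn:admissible}. This holds up to a coordinate change close to the identity and a factor close to $1$, neither of which affects the Alexander modules. Let $K_z\subseteq A_z(f_u)$ be the kernel of the local map $\spe$.

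Outside the balls, $C_u$ and $C_{u'}$ are related by a small isotopy. The complement of $C_u$ in this outer region has fundamental group $\pi_1(B\setminus C_u)$, by the conic structure of $(B_z,C_u\cap B_z)$. By Lemma~\ref{lem:lefschetz} and the Seifert--van Kampen theorem, $\pi_1(B\setminus C_{u'})$ is the quotient of this group by the normal closure of the kernels of the surjections
\[
\pi_1(B_z\setminus C_u)\longrightarrow\pi_1(B_z\setminus C_{u'}).
\]
So we may take $K$ to be the sum of the images of the $K_z$.
\end{proof}

\subsection{From curves to surfaces}

\begin{lemma}\label{lem:arc}
Suppose that a deformation $f$ of $f_0$ has cuspidal fibers $C_{u_k}$, with $u_k\to0$ and $A(C_{u_k})\cong M$ for all $k$. Then $M$ satisfies condition \eqref{part:surf} of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Among the analytic germs in $(S,0)$ containing $u_k$ for infinitely many $k$, choose a minimal one, $Z$. It is irreducible, and we take an irreducible representative. By Whitney stratification and Thom's first isotopy lemma \cite{Ma}, the pairs $(B,C_u)$ form a locally trivial family over $Z\setminus Z'$, for some proper analytic subset $Z'$. The set $Z\setminus Z'$ is connected, and it contains some $u_k$ by minimality. Hence all of its fibers are cuspidal, have the same number of cusps, and have Alexander module $M$.

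Choose a holomorphic arc $u(w)$ with $u(0)=0$ and $u(w)\in Z\setminus Z'$ for $w\neq0$. Let $f'(x,y,w)=f(x,y,u(w))$. By Lemma~\ref{lem:lefschetz}, $A(f')\cong M$ and the local complement of $f'=0$ has first homology $\Z$. Thus $f'$ is irreducible.

The slice $w=0$ is smooth away from the origin. For $w\neq0$, every cusp of a slice persists in the neighboring slices. The versal deformation of a cusp has a cusp only in its central fiber, so the family is analytically trivial near each such point.
\end{proof}

\section{Torus decompositions survive in cuspidal deformations}\label{s:torus}

A \emph{torus decomposition} of a function $f$ is a pair $\sigma=(P,Q)$ of holomorphic functions with $f=P^2-Q^3$. We view $\sigma$ as a map to $\C^2$, and we identify the Alexander module of the complement of the cubic $X^2=Y^3$ with $\cE$. Then $\sigma$ induces a map $\sigma_*$ from the Alexander module of the complement of $f^{-1}(0)$ to $\cE$.

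\begin{remk}\label{remk:torus}
We will use two observations.
\begin{enumerate}
\item\label{part:vanish} If $f(z)=0$ and $\sigma(z)\neq0$, then $\sigma(z)$ is a smooth point of the cubic. Hence $\sigma_*$ is zero on $A_z(f)$.
\item\label{part:units} Let $\omega=e^{2\pi i/3}$. The geometric monodromy of $X^2-Y^3$ is $(X,Y)\mapsto(-X,\omega Y)$. So $(X,Y)\mapsto(-X,Y)$ acts on $\cE$ as $t^3=-1$, and the three maps $(X,Y)\mapsto(X,\omega^kY)$ act as $1,t^2,t^4$ in some order. The units of $\cE$ are $\pm1,\pm t^2,\pm t^4$.
\end{enumerate}
\end{remk}

\begin{lemma}\label{lem:one}
Let $\sigma=(P,Q)$ be a torus decomposition of a reduced plane curve germ $f_0$, with $\sigma(0)=0$. Then $\sigma_*\colon A(f_0)\to\cE$ is surjective, and $0$ is admissible for it.
\end{lemma}

\begin{proof}
Since $f_0$ is reduced, $P$ and $Q$ are coprime. So $\sigma$ is finite and open. Consider the deformation $f_u=(P+u_1)^2-(Q+u_2)^3$. By Sard's theorem, for general small $u$ the map $\sigma+u$ is transversal to the origin and to the smooth part of the cubic. Then $C_u$ is cuspidal. It has at least one cusp, at which $\sigma+u$ is a local isomorphism, so $(\sigma+u)_*$ is surjective. Both claims now follow from $\sigma_*=(\sigma+u)_*\circ\spe_u$.
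\end{proof}

The next result treats two decompositions at once. It is the source of the relations in the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:two}
Let $\sigma_1=(P_1,Q_1)$ and $\sigma_2=(P_2,Q_2)$ be torus decompositions of a reduced plane curve germ $f_0$. Suppose that, for some local coordinates $T_1,T_2$ and $\m=(T_1,T_2)$,
\begin{equation}\label{eq:shape}
Q_i\equiv T_i^2\pmod{\m^3},\qquad P_i\in(T_1^3,T_2^3)\qquad(i=1,2).
\end{equation}
Let $\psi=(\sigma_{1*},\sigma_{2*})\colon A(f_0)\to\cE^2$. Then $0$ is admissible for $\psi$, and so is $\cE\cdot(\nu,1)$ for every unit $\nu$ of $\cE$.
\end{proposition}

\begin{proof}
\emph{Step 1: a factorization.} We start from the identity
\[
(P_1-P_2)(P_1+P_2)=Q_1^3-Q_2^3.
\]
The right side has initial form $T_1^6-T_2^6$. By \eqref{eq:shape}, both factors on the left have order $3$, and their initial forms are linear combinations of $T_1^3$ and $T_2^3$. Replacing $T_2$ by $-T_2$ if necessary, we may assume that these forms are proportional to $T_1^3-T_2^3$ and $T_1^3+T_2^3$, respectively.

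For $k=0,1,2$, the function $Q_1-\omega^{2k}Q_2$ has a node. We can therefore write
\begin{equation}\label{eq:Q}
\omega^{2k}Q_1-\omega^kQ_2=\alpha_k\beta_k,
\end{equation}
where the linear parts of $\alpha_k$ and $\beta_k$ are nonzero multiples of $T_1-\omega^kT_2$ and $T_1+\omega^kT_2$. These six linear forms are pairwise independent. The product of the three functions \eqref{eq:Q} is $Q_1^3-Q_2^3$. By unique factorization, there is a unit $\rho$ such that
\begin{equation}\label{eq:P}
P_1-P_2=\rho\,\alpha_0\alpha_1\alpha_2,\qquad P_1+P_2=\rho^{-1}\beta_0\beta_1\beta_2.
\end{equation}

Summing \eqref{eq:Q} over $k$ gives $\sum_k\alpha_k\beta_k=0$. Since $\m=(\alpha_0,\alpha_1)$, we can write $\beta_2=\alpha_0v_1-\alpha_1v_0$. Then
\[
\alpha_0(\beta_0+\alpha_2v_1)+\alpha_1(\beta_1-\alpha_2v_0)=0,
\]
so there is a germ $v_2$ with
\begin{equation}\label{eq:cross}
\beta_0=\alpha_1v_2-\alpha_2v_1,\quad \beta_1=\alpha_2v_0-\alpha_0v_2,\quad \beta_2=\alpha_0v_1-\alpha_1v_0.
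\end{equation}
Every $v_k$ is a unit. Otherwise, the linear part of some $\beta_i$ would be a multiple of that of some $\alpha_j$.

\emph{Step 2: a deformation.} For $u=(u_0,u_1,u_2)$, replace $\alpha_k$ by $\alpha_k+u_k$, and keep $\rho$ and the $v_k$ fixed. Define the $\beta_k$ by \eqref{eq:cross}. We still have $\sum_k\alpha_k\beta_k=0$, so the three equations \eqref{eq:Q} have a unique solution $Q_1,Q_2$. Define $P_1,P_2$ by \eqref{eq:P}. From now on these letters denote the deformed functions. By construction,
\[
f_u:=P_1^2-Q_1^3=P_2^2-Q_2^3.
\]
Both decompositions thus extend to $f_u$, and $\psi$ factors through $A(C_u)$.

Take $B$ so small that $\rho$ and the $v_k$ have no zeros in it and any two of the $\alpha_k$ are coordinates on it. For general small $u$, the three functions $\alpha_k$ have no common zero. For $\{i,j,k\}=\{0,1,2\}$, let $z_k$ be the point where $\alpha_i=\alpha_j=0$. By \eqref{eq:cross}, $\beta_k(z_k)=0$, while $\beta_i$ and $\beta_j$ do not vanish at $z_k$. So $\sigma_1(z_k)=\sigma_2(z_k)=0$.

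These are the only common zeros of $\sigma_1$ and $\sigma_2$. Indeed, at a common zero some $\alpha_i$ vanishes by \eqref{eq:P}, and some $\alpha_k$ does not. Then $\beta_k$ vanishes by \eqref{eq:Q}, and $\alpha_j$ vanishes by \eqref{eq:cross}.

\emph{Step 3: the three common zeros.} At $z_k$, the functions $\alpha_i\beta_i$ and $\alpha_j\beta_j$ are local coordinates. By \eqref{eq:Q}, so are $Q_1$ and $Q_2$. By \eqref{eq:P}, we have $dP_1=dP_2$ at $z_k$. This covector is a nonzero multiple of $d\beta_k$, and hence of $\omega^{k}dQ_1-dQ_2$. It follows that $\sigma_1$ and $\sigma_2$ are local isomorphisms at $z_k$, so $z_k$ is a cusp of $C_u$. Moreover, for some constant $\kappa$,
\[
\sigma_1\circ\sigma_2^{-1}(X,Y)=(X,\ \omega^{-k}Y+\kappa X)+\text{terms of order at least }2.
\]
This germ preserves $X^2-Y^3$. Conjugate it by $(X,Y)\mapsto(r^3X,r^2Y)$ and let $r\to0$. We obtain a homotopy, through germs preserving $X^2-Y^3$, to $(X,Y)\mapsto(X,\omega^{-k}Y)$. By Remark~\ref{remk:torus}\eqref{part:units}, the images under $\psi$ of the three modules $A_{z_k}(f_u)$ are the submodules $\cE\cdot(\nu,1)$ with $\nu=1,t^2,t^4$.

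\emph{Step 4: conclusion.} At any other singular point $z$ of $C_u$, at most one of $\sigma_1,\sigma_2$ vanishes. By Remark~\ref{remk:torus}\eqref{part:vanish}, Lemma~\ref{lem:one} and Remark~\ref{remk:admissible}, the submodule $0$ is admissible at $z$. At each $z_k$, both $0$ and the full image are admissible.

Enlarge the deformation to a versal one and apply Proposition~\ref{prop:gluing}, for general parameters $u$ tending to $0$. This shows that $0$ is admissible for $\psi$, and so is $\cE\cdot(\nu,1)$ for $\nu=1,t^2,t^4$. Finally, $(-P_2,Q_2)$ also satisfies \eqref{eq:shape}, and it induces $-\sigma_{2*}$. Using it in place of $\sigma_2$ gives the other three units.
\end{proof}

\section{A three-term relation and its direct sums}\label{s:model}

\subsection{The building block}

Consider $\C^3$ with coordinates $(g,a,b)$, and put
\[
c=-a-b,\quad p=abc,\quad q=ab+bc+ca,\quad d=(a-b)(b-c)(c-a),
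\]
so that $d^2=-4q^3-27p^2$. Define $h=g\varphi$, where
\begin{equation}\label{eq:phi}
4\varphi=(g-8p)(g+p)^2-4q^3g=(g-2p)^3+gd^2.
\end{equation}
The polynomial $h$ is symmetric in $a,b,c$. It is weighted homogeneous, with $g$ of weight $3$ and $a,b$ of weight $1$, so $A(h)$ may be computed on all of $\C^3$.

Let $\sigma_b=(P_b,Q_b)$, where
\begin{equation}\label{eq:sigma}
P_b=-(ac)^3+\left(b^3-\tfrac32p\right)g+\tfrac12g^2,\qquad Q_b=(ac)^2+bg.
\end{equation}
Expanding, and using $q=ac-b^2$, we find
\[
P_b^2-Q_b^3=-2p^3g-\left(q^3+\tfrac{15}{4}p^2\right)g^2-\tfrac32pg^3+\tfrac14g^4=h.
\]
Permuting $a,b,c$ gives two more torus decompositions, $\sigma_a$ and $\sigma_c$.

Let $\Sigma_a=\{g=a=0\}\setminus\{0\}$, and define $\Sigma_b$ and $\Sigma_c$ likewise. Along $\Sigma_a$, the maps $\sigma_b$ and $\sigma_c$ vanish and $\sigma_a$ does not.

\begin{lemma}\label{lem:singh}
Along $\Sigma_a$, $\Sigma_b$ and $\Sigma_c$, the surface $h=0$ is locally the product of a line and the curve $y(y+x^3)=0$. At every other singular point except the origin, it is locally the product of a line and a cusp.
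\end{lemma}

\begin{proof}
We have $\varphi|_{g=0}=-2p^3$, and $\partial\varphi/\partial g=-q^3\neq0$ along $\Sigma_a\cup\Sigma_b\cup\Sigma_c$. This settles the points with $g=0$.

Suppose that $g\neq0$ and $d\neq0$. Then $(g,p,q)$ are local coordinates. By the first formula in \eqref{eq:phi}, a singular point satisfies $q=0$ and $g=-p$, and that formula exhibits a cusp there.

Suppose that $g\neq0$ and $d=0$. A point of the surface then has $g=2p\neq0$, so exactly two of $a,b,c$ coincide. Hence $g-2p$ and $d$ are part of a local coordinate system, and the second formula in \eqref{eq:phi} exhibits a cusp.
\end{proof}

Set $L=A(h)\otimes_R\cE$. Let $L_a\subseteq L$ be the image of $A_z(h)$ for $z\in\Sigma_a$. It does not depend on $z$, since $\Sigma_a$ is connected. Define $L_b$ and $L_c$ in the same way.

\begin{proposition}\label{prop:block}
There are generators $e_a,e_b,e_c$ of $L_a,L_b,L_c$ such that
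\[
L=(\cE e_a\oplus\cE e_b\oplus\cE e_c)/(e_a+e_b+e_c).
\]
For $z\in\Sigma_a$, the map $A_z(h)\to L$ is a unit multiple of $m\mapsto\sigma_{b*}(m)e_a$. The same holds after any permutation of $a,b,c$.
\end{proposition}

\begin{proof}
The polynomial $4h$ is monic of degree $4$ in $g$, so the group of its complement is generated by four meridians in a general line parallel to the $g$-axis. Take this line close to one with $a=b\neq0$. Three of the four roots then lie near a single point where the surface is a cusp times a line. The local group at that point is generated by two meridians. So the whole group is generated by three meridians, and $L$ is generated by two elements.

The local group of $y(y+x^3)$ is generated by two meridians, so $L_a$, $L_b$ and $L_c$ are cyclic. By Remark~\ref{remk:torus}\eqref{part:vanish}, $\sigma_{a*}$ is zero on $L_a$. By Lemma~\ref{lem:one}, applied to a transversal slice, $\sigma_{b*}$ and $\sigma_{c*}$ map $L_a$ onto $\cE$. The corresponding statements hold for $L_b$ and $L_c$.

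Consequently, $(\sigma_{a*},\sigma_{b*})\colon L\to\cE^2$ maps $L_a$ onto $0\oplus\cE$, maps $L_b$ onto $\cE\oplus0$, and maps $L_c$ onto $\cE\cdot(\nu,\nu')$ for some units $\nu,\nu'$. This map is surjective. Since $L$ has two generators, it is an isomorphism. We take $e_a,e_b,e_c$ to be the preimages of $(0,-\nu')$, $(-\nu,0)$ and $(\nu,\nu')$.
\end{proof}

\subsection{Direct sums}

Fix $n\geq2$, and consider $\C^{2n+1}$ with coordinates $g,a_1,b_1,\dots,a_n,b_n$. Put $c_i=-a_i-b_i$ and $p_i=a_ib_ic_i$. By the implicit function theorem, the system
\begin{equation}\label{eq:system}
g_i=g\prod_{j\neq i}\varphi(g_j,a_j,b_j),\qquad i=1,\dots,n,
\end{equation}
has a unique small solution $g_1,\dots,g_n$ near the origin, and this solution is holomorphic. Set
\[
\pi_i=(g_i,a_i,b_i),\qquad \varphi_i=\varphi\circ\pi_i,\qquad f=g\,\varphi_1\cdots\varphi_n.
\]
The purpose of \eqref{eq:system} is that
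\[
f=g_i\varphi_i=h\circ\pi_i\quad\text{for every }i.
\]
We call $a_i=0$, $b_i=0$ and $c_i=0$ the \emph{walls of the $i$-th block}.

\begin{lemma}\label{lem:submersion}
If $f(z)=0$ and $\varphi_j(z)\neq0$ for all $j\neq i$, then $\pi_i$ is a submersion at $z$, and $\pi_j(z)$ is a smooth point of $h=0$ for all $j\neq i$.
\end{lemma}

\begin{proof}
For $j\neq i$, the equality $f=g_j\varphi_j$ gives $g_j(z)=0$, which proves the last claim.

Let a prime denote $\partial/\partial g$ at $z$. It suffices to show that $g_i'\neq0$. If $g_i'=0$, then $f'=0$, since $f=h\circ\pi_i$. For $j\neq i$ we have $f'=g_j'\varphi_j(z)$, so $g_j'=0$ and $\varphi_j'=0$. Differentiating \eqref{eq:system} now gives $g_i'=\prod_{j\neq i}\varphi_j(z)\neq0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:singf}
The germ $f$ is reduced. Outside a set of codimension $3$ in $\C^{2n+1}$, the singular points of $f=0$ are the following.
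\begin{enumerate}
\item[(I)] Points where $f=0$ is the product of a cusp and a manifold.
\item[(II)] Points of $g=0$ lying on exactly one wall.
\item[(III)] Points with $g\neq0$ lying on exactly two walls, which belong to different blocks.
\end{enumerate}
At a point of type \textup{(III)} on the walls $a_i=0$ and $a_j=0$, the functions $g_i$ and $g_j$ lie in the ideal $(a_i^3,a_j^3)$. The same holds for the other pairs of walls.
\end{lemma}

\begin{proof}
Suppose that exactly one of the factors $g,\varphi_1,\dots,\varphi_n$ vanishes at $z$. If it is $g$, then $df(z)\neq0$. If it is $\varphi_i$, then $g_i(z)\neq0$. By Lemmas~\ref{lem:singh} and~\ref{lem:submersion}, either $df(z)\neq0$ or $z$ is of type (I).

If at least two factors vanish at $z$, then all the $g_k$ vanish at $z$ by \eqref{eq:system}. So $\varphi_k(z)=-2p_k(z)^3$, and at least two of $g,p_1,\dots,p_n$ vanish at $z$. Conversely, if two of these vanish at $z$, then $g_1=\dots=g_n=0$ is the solution of \eqref{eq:system} at $z$, and two factors vanish. Outside codimension $3$, these are the points of types (II) and (III). We have also shown that $df$ vanishes on $f=0$ only in codimension $2$, so $f$ is reduced.

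For the last claim, write $\varphi_k=-2p_k^3+g_k\chi_k$, and put $\theta=g\prod_{k\neq i,j}\varphi_k$. Then \eqref{eq:system} gives
\[
g_i-\theta\chi_jg_j=-2\theta p_j^3,\qquad g_j-\theta\chi_ig_i=-2\theta p_i^3.
\]
The determinant $1-\theta^2\chi_i\chi_j$ is a unit near the origin, so $g_i,g_j\in(p_i^3,p_j^3)$.
\end{proof}

\begin{proposition}\label{prop:sum}
The map $(\pi_{1*},\dots,\pi_{n*})\colon A(f)\to A(h)^{\oplus n}$ is an isomorphism.
\end{proposition}

\begin{proof}
We first show that $A(f)$ is generated by the images of the modules $A_z(f)$ with $z$ of type (II). Choose linear coordinates $(w,w')\in\C\times\C^{2n-1}$ on $\{g=0\}$ such that the $w$-axis lies in no wall. Then $\varphi_1\cdots\varphi_n$ is a unit times a Weierstrass polynomial in $w$. Project the complement of $f=0$ along $w$, onto the part $g\neq0$ of a polydisc in the variables $(g,w')$. The projection is a fibration away from the discriminant, and it has a section $w=w_0$ over the whole base. So the local fundamental group $G$ is generated by the group of a general fiber, together with a meridian $\mu$ of $g=0$ lying in the section.

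Fix a general $w'$. The line over $(0,w')$ meets the walls in $3n$ distinct points $z_1,\dots,z_{3n}$, all of type (II). Take the fiber over $(g_0,w')$, with $g_0\neq0$ very small. For $|g|\leq|g_0|$, all roots of the Weierstrass polynomial lie in small disjoint discs around the $z_l$. Join the base point to these discs by disjoint arcs in the fiber, and let $G_l\subseteq G$ be the image of the local group at $z_l$.

The circle $\mu=\{|g|=|g_0|\}$ can be slid along each arc, so every $G_l$ contains $\mu$. The subgroups $G_l$ therefore generate $G$. The subgroup generated by all the $G_l\cap\ker f_*$ is normalized by $\mu$, and together with $\mu$ it generates $G$. Hence it equals $\ker f_*$, which proves the claim.

For each $i$, choose a point $z^{(i)}$ with $g=a_i=b_i=0$ and $p_j\neq0$ for $j\neq i$. The points of type (II) on a given wall form a connected set, along which $f=0$ is locally a product by Lemmas~\ref{lem:singh} and~\ref{lem:submersion}. So the image of $A_z(f)$ in $A(f)$ is constant on this set. If the wall belongs to the $i$-th block, the set accumulates at $z^{(i)}$, and this image is contained in the image of $A_{z^{(i)}}(f)$. Thus the first map in
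\[
\bigoplus_{i=1}^nA_{z^{(i)}}(f)\longrightarrow A(f)\longrightarrow A(h)^{\oplus n}
\]
is surjective. We have $\pi_i(z^{(i)})=0$, so by Lemma~\ref{lem:submersion} the composition is a direct sum of isomorphisms. Both maps are therefore isomorphisms.
\end{proof}

\section{Every Eisenstein module is an Alexander module}\label{s:proof}

The module $L^{\oplus n}$ has $3n$ distinguished generators, one for each wall. We write $e_H$ for the generator attached to the wall $H$.

\begin{lemma}\label{lem:encoding}
Let $M$ be a finitely generated $\cE$-module. Then there are an integer $n\geq2$, a set $\mathcal P$ of pairs of walls from different blocks, and a unit $\nu_{HH'}$ for each pair, such that
\[
M\cong L^{\oplus n}\big/\big(\nu_{HH'}e_H+e_{H'}\ :\ (H,H')\in\mathcal P\big),
\]
where each unordered pair occurs at most once.
\end{lemma}

\begin{proof}
Choose a finite presentation of $M$. Every element of $\cE$ is a sum of units, so each relation can be written as $\nu_1m_1+\dots+\nu_km_k=0$. Here the $\nu_l$ are units, and the $m_l$ are generators, possibly repeated.

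Add a generator $m_0$ and the relation $m_0+m_0-m_0=0$. Replace each original relation by the relations $s_{l-1}+\nu_lm_l-s_l=0$ for $1\leq l\leq k$, where $s_0=s_k=m_0$ and the other $s_l$ are new generators. Add the relation $m+m_0-m=0$ for every generator $m$, so that every generator occurs in some relation. Finally, list every relation twice. We obtain a presentation of $M$ with $n$ relations, each of which is a sum of three terms of the form $\nu m$.

Assign one block to each relation, and label its three walls by the three terms. Whenever walls $H$ and $H'$ from different blocks have labels $\nu m$ and $\nu'm$ with the same $m$, impose $\nu^{-1}e_H=\nu'^{-1}e_{H'}$. Since each relation was listed twice, this also identifies two occurrences of $m$ in the same block. By Proposition~\ref{prop:block}, the resulting quotient of $L^{\oplus n}$ is $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
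It remains to prove \eqref{part:alg}$\Rightarrow$\eqref{part:surf}. Write $M=L^{\oplus n}/N'$ as in Lemma~\ref{lem:encoding}, and let $f$ be the germ on $\C^{2n+1}$ constructed in Section~\ref{s:model}. By Proposition~\ref{prop:sum}, the maps $\pi_i$ give a map
\[
\psi\colon A(f)\longrightarrow L^{\oplus n}
\]
which induces an isomorphism $A(f)\otimes_R\cE\cong L^{\oplus n}$.

Let $f_0$ be the restriction of $f$ to a general plane through the origin. View $f$ as a deformation of $f_0$, by means of the parallel planes. For a general small parameter $u$, we have $A(C_u)=A(f)$ by Lemma~\ref{lem:lefschetz}. Moreover, the slice is transversal to the smooth part of $f=0$ and to the strata of Lemma~\ref{lem:singf}, and it misses the set of codimension $3$. So every singular point of $C_u$ is of type (I), (II) or (III). For any two walls $H,H'$ from different blocks, there is exactly one point of type (III) of $C_u$ on $H\cap H'$.

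At each singular point $z$ we now choose an admissible submodule $N_z\subseteq L^{\oplus n}$ for the map $\psi_z\colon A_z(f_u)\to L^{\oplus n}$ induced by $\psi$.

\emph{Type (I).} The point is a cusp, and we take $N_z=0$.

\emph{Type (II).} By symmetry, assume that $z$ lies on $H=\{a_i=0\}$. Then $\pi_i(z)\in\Sigma_a$, and the other maps $\pi_j$ send $z$ to smooth points of $h=0$. By Proposition~\ref{prop:block}, $\psi_z$ is a unit multiple of $(\sigma_b\circ\pi_i)_*\,e_H$. By Lemma~\ref{lem:one}, we may take $N_z=0$.

\emph{Type (III).} By symmetry, assume that $z$ lies on $H=\{a_i=0\}$ and $H'=\{a_j=0\}$. Then $\pi_i(z)$ and $\pi_j(z)$ lie in $\Sigma_a$. For $k\neq i,j$ we have $g_k(z)=0$ and $p_k(z)\neq0$, so $\pi_k(z)$ is a smooth point of $h=0$. Let $\sigma_1$ and $\sigma_2$ be the restrictions of $\sigma_b\circ\pi_i$ and $\sigma_b\circ\pi_j$ to the slice. By Proposition~\ref{prop:block}, there are units $\nu_1,\nu_2$ such that
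\[
\psi_z(m)=\nu_1\sigma_{1*}(m)\,e_H+\nu_2\sigma_{2*}(m)\,e_{H'}.
\]
The functions $T_1=a_ic_i$ and $T_2=a_jc_j$ are local coordinates on the slice at $z$. By Lemma~\ref{lem:singf}, $g_i,g_j\in(T_1^3,T_2^3)$. Formula \eqref{eq:sigma} then shows that $\sigma_1$ and $\sigma_2$ satisfy \eqref{eq:shape}. By Proposition~\ref{prop:two}, we may take
\[
N_z=\cE\cdot(\nu_{HH'}e_H+e_{H'})
\]
if the pair belongs to $\mathcal P$, and $N_z=0$ otherwise.

With these choices, $\sum_zN_z=N'$. Enlarge $f$ to a versal deformation of $f_0$. For general small $u$ as above, Proposition~\ref{prop:gluing} gives a parameter $u'$, arbitrarily close to $u$, such that $C_{u'}$ is cuspidal and $A(C_{u'})=A(f)/K$ with $\psi(K)=N'$. By Corollary~\ref{cor:upper}, $A(C_{u'})$ is an $\cE$-module. Hence
\[
A(C_{u'})=(A(f)/K)\otimes_R\cE\cong L^{\oplus n}/N'=M.
\]
Letting $u$ tend to $0$, we obtain such parameters $u'$ arbitrarily close to the origin. Lemma~\ref{lem:arc} now gives the required germ on $\C^3$.
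\end{proof}

\end{document}
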